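\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\hw}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Non-abelian convexity for Kac--Moody groups]{A non-abelian convexity theorem for Kac--Moody groups: Borel invariant subvarieties and their real parts}
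\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~Kac and D.~Peterson extended the abelian convexity theorem for moment maps to symmetrizable Kac--Moody groups. We prove the non-abelian convexity theorem for these groups. Consider an integrable module whose highest weights have finite stabilizers, and an irreducible Borel invariant projective variety $X$ in its projective space. We show that the closure of the moment image of the group sweep of $X$ meets the Weyl chamber in a rational convex polytope. This polytope is the closure of the highest weight polytope, and it can be computed from torus weights on $X$. The polytope of the real part of $X$ is the real part of the polytope. As an application, we relate the spectra of sums of Hermitian elements of a Kac--Moody algebra to the decomposition of tensor products.
\end{abstract}

\maketitle
\tableofcontents

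\section*{Introduction}

Kirwan proved that the moment image of a compact connected Hamiltonian manifold meets a Weyl chamber in a convex polytope \cite{kir}. For projective varieties, Guillemin and Sternberg \cite{gs}, Mumford \cite{ness} and Brion \cite{brion} identified this polytope with the \textbf{highest weight polytope}, which records the representations occurring in the coordinate ring. Guillemin and Sjamaar \cite{guill} carried the method over to Borel invariant subvarieties, and Paradan and Ressayre \cite{pr} recently extended their theorem to the non-compact K\"ahler setting. Real parts were treated by O'Shea and Sjamaar \cite{oshea} and, in the Borel invariant case, by Goldberg \cite{gold}. In all of this work the group is finite-dimensional.

For Kac--Moody groups, the abelian convexity theorem goes back to Atiyah and Pressley \cite{ap} and to Kac and Peterson \cite{kp}. The non-abelian results known to us concern loop groups. Meinrenken and Woodward \cite{mw} treat Hamiltonian loop group actions with proper moment map, and Holden \cite{holden} treats a finite-dimensional group acting on based loops. On the algebraic side, Brown and Kumar \cite{bk} and Ressayre \cite{res} have studied the highest weights in tensor products. Ressayre points out that basic theorems of geometric invariant theory have no known generalization to this situation. In indefinite type one cannot appeal to gauge theory, to Haar measure, or to finite generation of covariants.

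In this paper we prove the non-abelian convexity theorem, its description by highest weights, and its real version, for symmetrizable Kac--Moody groups of every type. Borel invariant subvarieties are the natural setting. The orbits of the whole group are infinite-dimensional, but each is swept out by a finite-dimensional Borel orbit.

Section~\ref{sec1} sets up the moment map and states the main theorem. In Section~\ref{sec2} we define the highest weight polytope and reach it from the moment map by a law of large numbers. Section~\ref{sec3} goes in the other direction, by maximizing covariants. Section~\ref{sec4} proves a multiplicity formula which takes the place of finite generation. The main theorem is proved in Section~\ref{sec5}. Section~\ref{sec6} draws some consequences for orbit closures, and Section~\ref{sec7} contains examples.

\section{Background}\label{sec1}

Our references for Kac--Moody algebras and groups are \cite{kac} and \cite{kumar}. Let $\lie g$ be a symmetrizable Kac--Moody algebra over $\cc$, with Chevalley generators $e_i,f_i$ and simple roots $\alpha_i$, indexed by a finite set $S$. Let $\lie b=\lie h\oplus\lie n$ be its Borel subalgebra, $\lie b^-$ the opposite one, and $W$ the Weyl group. Fix a weight lattice $\Lambda$ and a standard invariant form $(\ ,\ )$, so that $(\alpha_i,\alpha_i)>0$. We use the form to identify $\lie h^*$ with $\lie h$, and put $\lie a=\Lambda\otimes\rr\subset\lie h$. Points of $\Lambda\otimes\qq$ are called \textbf{rational}.

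Let $\lie a_+$ be the closed dominant chamber and $\Lambda_+=\Lambda\cap\lie a_+$. Fix $\rho\in\Lambda_+$ taking the value $1$ on every simple coroot. We write $\mu\le\mu'$ if $\mu'-\mu$ is a nonnegative real combination of simple roots. This is equivalent to $(\mu,\theta)\le(\mu',\theta)$ for all $\theta\in\Lambda_+$.

We call $\mu\in\lie a_+$ \textbf{elliptic} if its stabilizer in $W$ is finite, that is, if
\[J(\mu)=\{i\in S\mid(\mu,\alpha_i)=0\}\]
is of finite type. Regular weights are elliptic. In finite type every dominant weight is elliptic, and in affine type the condition means that the level is positive.

Let $*$ be the antilinear anti-involution of $\lie g$ which fixes $\lie a$ and exchanges $e_i$ with $f_i$. Put
\[\lie k=\{\xi\mid\xi^*=-\xi\},\qquad\lie p=\{\xi\mid\xi^*=\xi\}.\]
For $\lambda\in\Lambda_+$, let $L(\lambda)$ be the irreducible module with highest weight $\lambda$. It has an inner product, linear in the first variable, for which $*$ is the adjoint. Moreover $(\xi,\xi^*)>0$ for $0\ne\xi\in\lie n$ \cite[Theorem 11.7]{kac}. Let $v_\lambda$ be a unit highest weight vector. Tensor products of these modules are orthogonal direct sums of modules of the same kind \cite[Theorem 10.7]{kac}.

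Let $G$ be the minimal Kac--Moody group. Its unitary form $K$ is generated by the compact torus and the subgroups $\mathbf{SU}(2)$ attached to the simple roots. Let $B$ and $P_i$ be the pro-algebraic Borel and minimal parabolic groups. They act locally finitely on $L(\lambda)$, through algebraic quotients. The orbit $G[v_\lambda]=K[v_\lambda]\subset\pp(L(\lambda))$ is the union of the Schubert varieties $\overline{Bw[v_\lambda]}$.

\emph{Throughout, $V$ is an orthogonal direct sum of modules $L(\lambda)$ with $\lambda$ elliptic.} A \textbf{subvariety} of $\pp(V)$ is an irreducible closed subvariety of $\pp(M)$, for some finite-dimensional subspace $M\subset V$. If a subvariety $X$ is $B$-invariant, then $KX=GX$ by the Iwasawa decomposition.

The \textbf{moment map} $\Phi\colon\pp(V)\to\lie p$ is defined by
\[(\Phi(x),\zeta)=\frac{\ip{\zeta x}{x}}{\ip xx}\qquad(\zeta\in\lie g).\]
It is $K$-equivariant, and it maps each $\pp(M)$ into a finite-dimensional subspace of $\lie p$. We use the same notation for other unitary modules. Write $\xi\in\lie p$ as $\xi_0+\xi_++\xi_+^*$ with $\xi_0\in\lie a$ and $\xi_+\in\lie n$. Choose a Euclidean norm $|\cdot|$ on $\lie a$, and give $\lie p$ the norm
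\[\|\xi\|^2=|\xi_0|^2+2(\xi_+,\xi_+^*).\]
Since $(\xi,\xi)=(\xi_0,\xi_0)+2(\xi_+,\xi_+^*)$, for $\mu\in\lie a$ we have
\begin{equation}\label{conv}
\xi_n\to\mu\quad\Longleftrightarrow\quad(\xi_n)_0\to\mu\ \text{ and }\ (\xi_n,\xi_n)\to(\mu,\mu).
\end{equation}
For a subset $A\subset\pp(V)$, we put
\[\Delta(A)=\overline{\Phi(KA)}\cap\lie a_+.\]

We also want a pointwise description of this set. In finite type one conjugates each element of $\lie p$ into $\lie a_+$. That is not available here, so we imitate Ky Fan's variational description of eigenvalues.

\begin{definition}
For $\xi\in\lie p$ and $\theta\in\Lambda_+$, put
\[t_\xi(\theta)=\sup\{\ip{\xi z}{z}\mid z\in L(\theta),\ \|z\|=1\}.\]
For $\mu\in\lie a_+$, we write $\xi\preceq\mu$ if $t_\xi(\theta)\le(\mu,\theta)$ for all $\theta\in\Lambda_+$. If equality holds for all $\theta$, we call $\mu$ the \textbf{spectrum} of $\xi$ and write $\mu=\spec\xi$.
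\end{definition}

The spectrum is unique when it exists. It is $K$-invariant, and $\spec\mu=\mu$ for $\mu\in\lie a_+$. Taking $z=v_\theta$ shows that $\xi_0\le\spec\xi$.

Finally we describe the involutions. Let $i\mapsto\bar\imath$ be an involution of the Dynkin diagram, possibly trivial, whose orbits are of finite type. Let $\sigma$ be an antilinear involution of $\lie g$ such that
\[\sigma(e_i)=e_{\bar\imath},\qquad\sigma(f_i)=f_{\bar\imath},\qquad\sigma(\Lambda)=\Lambda,\qquad(\sigma\xi,\sigma\zeta)=\overline{(\xi,\zeta)}.\]
Then $\sigma$ preserves $\lie b$ and commutes with $*$. Put $\lie q=\lie a^\sigma$, where a superscript denotes a fixed set. Let $\tau$ be an antiunitary involution of $V$ with $\tau(\zeta v)=\sigma(\zeta)\tau(v)$.

If $X$ is a subvariety invariant under $B$ and $\tau$, a \textbf{real part} of $X$ is a closed subset $Y\subset X^\tau$ which is Zariski dense in $X$ and invariant under $\exp\lie b^\sigma$. As in \cite{gold}, the closure of any nonempty component of $X_{\mathrm{reg}}^\tau$ is a real part, because such a component is totally real of half the real dimension of $X$.

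Our main result follows. The highest weight polytope $\hw(X)$ is defined in Section~\ref{sec2}.

\begin{theorem}[Main Theorem]\label{main}
Let $X\subset\pp(V)$ be a $B$-invariant subvariety.
\begin{enumerate}
\item[(a)] Every $\Phi(x)$ has a spectrum, and
\[\Delta(X)=\{\spec\Phi(x)\mid x\in X\}=\overline{\hw(X)}.\]
\item[(b)] The set $\Delta(X)$ is a rational convex polytope.
\item[(c)] If $X$ is $\tau$-invariant and $Y$ is a real part of $X$, then
\[\Delta(Y)=\{\spec\Phi(y)\mid y\in Y\}=\Delta(X)\cap\lie q.\]
In particular $\Delta(Y)$ is a rational convex polytope.
\end{enumerate}
\end{theorem}

Theorem~\ref{formula} below computes $\Delta(X)$ from torus weights.

\begin{remark}
In finite type, $\Delta(X)$ is the moment polytope of the projective variety $GX$, and the theorem follows from \cite{brion} and \cite{oshea}. The smaller polytopes of \cite{guill} and \cite{gold} belong, in our conventions, to the opposite chamber. In finite type it is also known that every rational point of $\Delta(X)$ lies in $\hw(X)$. In general we obtain this for the rational points of the relative interior, by convexity, and we make no claim about the boundary.
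\end{remark}

\section{The highest weight polytope}\label{sec2}

Let $X$ be a $B$-invariant subvariety and $\hat X\subset V$ its affine cone. A \textbf{covariant} of degree $N\ge1$ and weight $\mu\in\Lambda_+$ is a $\lie g$-homomorphism $\phi\colon V^{\otimes N}\to L(\mu)$. We write $\phi(x)$ for $\phi(x^{\otimes N})$.

\begin{definition}
The \textbf{highest weight polytope} $\hw(X)$ is the set of points $\mu/N$ for which some covariant of degree $N$ and weight $\mu$ does not vanish identically on $\hat X$.
\end{definition}

Every nonzero $B$-submodule of $L(\mu)$ contains $v_\mu$. Hence $\phi$ is nonzero on $\hat X$ exactly when its \emph{leading coefficient} $\ip{\phi(x)}{v_\mu}$ is. We multiply covariants by means of the Cartan projection $L(\mu)\otimes L(\mu')\to L(\mu+\mu')$, and then leading coefficients multiply. Since $X$ is irreducible, it follows that $\hw(X)$ is convex over $\qq$.

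\begin{lemma}\label{ell}
Let $\mu\le\mu'$ be dominant.
\begin{enumerate}
\item[(a)] If $\mu'$ is elliptic, then so is $\mu$.
\item[(b)] If $\mu$ is elliptic and $(\mu,\mu)=(\mu',\mu')$, then $\mu=\mu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $J\subset J(\mu)$ is connected and not of finite type. By \cite[Theorem 4.3]{kac} there is $c=\sum_{j\in J}c_j\alpha_j$, with all $c_j>0$, such that $(c,\alpha_j)\le0$ for $j\in J$. The same inequality holds for $j\notin J$. Thus $0=(\mu,c)\ge(\mu',c)\ge0$, so $J\subset J(\mu')$. This is a contradiction.

(b) Put $\beta=\mu'-\mu$. The nonnegative numbers $(\beta,\mu)$ and $(\beta,\mu')$ have sum zero, so both vanish. Therefore $\beta$ is supported on $J(\mu)$ and $(\beta,\beta)=0$. The form is positive definite on the span of the $\alpha_j$ with $j\in J(\mu)$, so $\beta=0$.
\end{proof}

We use the Casimir operator as in \cite{kp}. Let $(u_a)$ and $(u^a)$ be dual bases of $\lie g$ consisting of weight vectors, and put $\Omega=\sum u_a\otimes u^a$. On any vector of $L(\lambda)\otimes L(\theta)$ this is a finite sum. The Casimir operator acts on $L(\nu)$ by $(\nu+2\rho,\nu)$ \cite[\S2.6]{kac}. So on a component $L(\nu)\subset L(\lambda)\otimes L(\theta)$, the operator $\Omega$ acts by
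\[(\lambda,\theta)-\tfrac12(\lambda+\theta-\nu,\ \lambda+\theta+\nu+2\rho).\]
Thus $\Omega$ is Hermitian and at most $(\lambda,\theta)$, with equality on the Cartan component. For unit vectors $x\in L(\lambda)$ and $z\in L(\theta)$ we get
\begin{equation}\label{cas}
(\Phi(x),\Phi(z))=\ip{\Omega(x\otimes z)}{x\otimes z}\le(\lambda,\theta).
\end{equation}

Let $x\in V$ be a unit vector. Decompose $x^{\otimes N}=\sum_\nu x_\nu$ into isotypic components, and let $\nu_N$ be the random dominant weight which equals $\nu$ with probability $\|x_\nu\|^2$. For unitary groups, the convergence in the next theorem is due to Alicki, Rudnicki and Sadowski \cite{ars} and to Keyl and Werner \cite{kw}.

\begin{theorem}\label{lln}
The element $\xi=\Phi(x)$ has a spectrum $\mu$. It is elliptic, and $(\mu,\mu)=(\xi,\xi)$. Moreover $\nu_N/N\to\mu$ in probability as $N\to\infty$ through the powers of $2$.
\end{theorem}

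\begin{proof}
Let $M$ be a finite-dimensional $B$-submodule containing $x$. It lies in finitely many summands $L(\lambda_a)$ of $V$. If $x_\nu\ne0$, then $\nu$ lies above a sum of $N$ weights of $M$ and below a sum of $N$ of the $\lambda_a$. So $\nu_N/N$ stays in a compact set depending only on $M$. Put $m_N=\ee\,\nu_N/N$.

We first prove convergence, by the usual argument for subadditive processes. Let $N=kn$, and divide the tensor factors into $k$ blocks of size $n$. The isotypic projections of the blocks commute with one another and with those of $V^{\otimes N}$. We obtain a joint distribution for $\nu_N$ and independent copies $\nu^{(1)},\dots,\nu^{(k)}$ of $\nu_n$, in which $\nu_N\le\sum_j\nu^{(j)}$ almost surely. In particular $m_N\le m_n$. So along the powers of $2$ the sequence $m_N$ converges to some $\mu\in\lie a_+$.

On nonnegative combinations of simple roots we have $|\beta|\le c\,(\beta,\rho)$ for a constant $c$. Hence
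\[\ee\Bigl|\frac{\nu_N}N-m_n\Bigr|\le\ee\Bigl|\frac1N\sum_j\nu^{(j)}-m_n\Bigr|+c\,(m_n-m_N,\rho).\]
Let $N\to\infty$, using the ordinary law of large numbers, and then let $n\to\infty$. This gives $\nu_N/N\to\mu$ in probability. The weight $m_1$ is a convex combination of the $\lambda_a$, so it is elliptic. Since $\mu\le m_1$, Lemma~\ref{ell} shows that $\mu$ is elliptic.

The expectation of the Casimir operator in $x^{\otimes N}$ is
\[\ee\,(\nu_N+2\rho,\nu_N)=N\,\ee\,(\nu_1+2\rho,\nu_1)+N(N-1)(\xi,\xi).\]
Dividing by $N^2$ gives $(\mu,\mu)=(\xi,\xi)$.

Next, $N\xi=\Phi(x^{\otimes N})=\sum_\nu\|x_\nu\|^2\Phi(x_\nu)$. So \eqref{cas} gives $t_\xi(\theta)\le(m_N,\theta)$, and in the limit
\[\delta(\theta):=(\mu,\theta)-t_\xi(\theta)\ge0.\]
It remains to prove that $\delta=0$. Pairing the same expression for $N\xi$ with $\xi$ gives $N(\xi,\xi)\le\ee\,t_\xi(\nu_N)$. Therefore
\begin{equation}\label{defect}
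\ee\,\delta(\nu_N)/N\le(\mu,m_N)-(\xi,\xi)\longrightarrow0.
\end{equation}
If $L(\kappa)$ occurs in $L(\theta_1)\otimes\dots\otimes L(\theta_n)$, then $t_\xi(\kappa)\le\sum t_\xi(\theta_j)$. In particular $\delta$ is superadditive.

Let $J=J(\mu)$, and suppose first that $J(\theta)\supset J$. For a small fixed $\varepsilon>0$, the weight $\nu_N-\lfloor\varepsilon N\rfloor\theta$ is dominant with probability tending to $1$. When it is dominant, $\delta(\nu_N)\ge\lfloor\varepsilon N\rfloor\delta(\theta)$. So \eqref{defect} gives $\delta(\theta)=0$.

Now let $\theta$ be arbitrary. Let $U\subset L(\theta)$ be the module generated by $v_\theta$ under the Levi subalgebra of $J$. Its dimension $n$ is finite because $\mu$ is elliptic. The line $\bigwedge^nU\subset L(\theta)^{\otimes n}$ is killed by every $e_i$. Its weight $\kappa$ satisfies $J(\kappa)\supset J$, and $n\theta-\kappa$ is supported on $J$. Hence
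\[n\,t_\xi(\theta)\ge t_\xi(\kappa)=(\mu,\kappa)=n(\mu,\theta),\]
and $\delta(\theta)=0$.
\end{proof}

\begin{corollary}\label{recog}
\begin{enumerate}
\item[(a)] If $\Phi(x)\preceq\mu$ and $(\Phi(x),\Phi(x))=(\mu,\mu)$, then $\spec\Phi(x)=\mu$.
\item[(b)] The map $x\mapsto\spec\Phi(x)$ is continuous on every $\pp(M)$ with $\dim M<\infty$.
\item[(c)] If $A\subset\pp(M)$ is closed, then $\Delta(A)\subset\{\spec\Phi(x)\mid x\in A\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) We have $\spec\Phi(x)\le\mu$. Apply Theorem~\ref{lln} and Lemma~\ref{ell}(b).

(b) Let $x_n\to x$. The spectra of the $\Phi(x_n)$ are bounded, by the first paragraph of the preceding proof. Any limit point of them satisfies both hypotheses of (a).

(c) Suppose that $\Phi(k_nx_n)\to\mu\in\lie a_+$, with $k_n\in K$ and $x_n\in A$. We may assume $x_n\to x\in A$. Put $\mu'=\spec\Phi(x)$. Since $\Phi(k_nx_n)_0\le\spec\Phi(x_n)$, part (b) gives $\mu\le\mu'$. By \eqref{conv},
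\[(\mu,\mu)=\lim\,(\Phi(x_n),\Phi(x_n))=(\mu',\mu').\]
So $\mu=\mu'$ by Lemma~\ref{ell}.
\end{proof}

\section{Maxima of covariants}\label{sec3}

In finite type, a point with prescribed moment is found by maximizing the norm of a section; see \cite{brion,guill}, and \cite{gold} for the real case. We maximize over the product of $X$ with larger and larger Schubert varieties, and then pass to a limit.

For each orbit $O$ of the diagram involution, let $\lie k_O$ be the intersection of $\lie k$ with the Levi subalgebra of $O$. This is a finite-dimensional Lie algebra containing $\sqrt{-1}\,\lie a$. Let $K'\subset K$ be the group generated by the sets $\exp\lie k_O^\sigma$.

\begin{lemma}\label{span}
The elements $\Ad(k)\zeta$, with $k\in K'$ and $\zeta\in\lie k_O^\sigma$, span $\lie k^\sigma$.
\end{lemma}

\begin{proof}
Their span is stable under $\Ad K'$, and hence under each $\ad\lie k_O^\sigma$. So it contains the Lie algebra generated by the $\lie k_O^\sigma$. Now $\lie k^\sigma$ is spanned by $(\sqrt{-1}\,\lie a)^\sigma$ and the elements $e-e^*$ with $e\in\lie n^\sigma$. The real Lie algebra $\lie n^\sigma$ is graded by height and generated in height one. If $e$ has height $1$ and $e'$ has height $m$, then $[e-e^*,e'-e'^*]$ differs from $[e,e']-[e,e']^*$ by an element of $\lie k^\sigma$ involving only heights $\pm(m-1)$. The lemma follows by induction on the height.
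\end{proof}

The same argument, without $\sigma$ and with single nodes as the sets $O$, applies to $\lie k$ and $K$.

If $\sigma\mu=\mu$, then $L(\mu)$ has an antiunitary involution which fixes $v_\mu$ and is compatible with $\sigma$. We denote it by $\tau$ as well.

\begin{proposition}\label{max}
Let $X$ be a $B$-invariant subvariety, $\mu\in\Lambda_+$ and $\chi\in\Lambda$. Let $\phi\colon\hat X\to L(\mu)$ be a nonzero homogeneous polynomial map of degree $N$ such that $\phi(bx)=e^\chi(b)\,b\phi(x)$ for $b\in B$. Then there are $x\in X$ and $k_n\in K$ such that $\xi=N\Phi(x)-\chi$ satisfies
\[(\xi,\xi)=(\mu,\mu),\qquad(\xi,\zeta)=\lim\,(k_n\mu,\zeta)\quad\text{for all }\zeta\in\lie g.\]
In particular $\xi\preceq\mu$. If $Y$ is a real part of $X$, and if $\chi=0$, $\sigma\mu=\mu$ and $\phi\tau=\tau\phi$, then $x$ can be taken in $Y$.
\end{proposition}

\begin{proof}
We treat the real case, keeping $\chi$ in the notation. For the complex case, replace $Y$ by $X$ and $K'$ by $K$, and omit $\sigma$ and $\tau$.

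Let $Z_n\subset\pp(L(\mu))$ be the union of the Schubert varieties with $\ell(w)\le n$. It is compact and invariant under $B$ and $\tau$. Consider the function
\[F(x,z)=\frac{|\ip{\phi(x)}{z}|}{\|x\|^N\|z\|}\]
on $Y\times Z_n^\tau$. Let $c_n$ be its maximum, attained at unit vectors $x_n,z_n$ fixed by $\tau$. The leading coefficient of $\phi$ is nonzero on $\hat X$, and hence on the cone over the Zariski dense set $Y$. Thus $c_0>0$. The sequence $c_n$ is nondecreasing and bounded; let $c$ be its limit.

Define complex linear functionals on $\lie g$ by
\[\eta_n(\zeta)=\frac{\ip{\zeta\phi(x_n)}{z_n}}{\ip{\phi(x_n)}{z_n}}.\]
Both $Y$ and $Z_n^\tau$ are invariant under $\exp\lie b^\sigma$. So for $\zeta\in\lie b^\sigma$, the derivatives at $t=0$ of $\log F(e^{t\zeta}x_n,z_n)$ and $\log F(x_n,e^{t\zeta}z_n)$ vanish. They are the real parts of
\[\eta_n(\zeta)-(N\Phi(x_n)-\chi,\zeta)\qquad\text{and}\qquad\eta_n(\zeta^*)-(\Phi(z_n),\zeta^*).\]
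In the real case these expressions are real, and $\lie b^\sigma$ spans $\lie b$ over $\cc$. In the complex case we may replace $\zeta$ by $\sqrt{-1}\,\zeta$. Either way,
\begin{equation}\label{crit}
\eta_n=(N\Phi(x_n)-\chi,\ \cdot\ )\ \text{ on }\lie b,\qquad\eta_n=(\Phi(z_n),\ \cdot\ )\ \text{ on }\lie b^-.
\end{equation}

Pass to a subsequence for which $x_n\to x$ and each weight component of $z_n$ converges. The limit $z$ lies in the product of the weight spaces, so it can be paired with vectors of $L(\mu)$. The vectors $\phi(x_n)$ stay in a fixed finite-dimensional space. Therefore $|\ip{\phi(x)}{z}|=c$, and $\eta_n$ converges pointwise to
\[\eta(\zeta)=\ip{\zeta\phi(x)}{z}/\ip{\phi(x)}{z}.\]

If $k\in K'$, then $k^{-1}[z_n]$ lies in some $Z_m^\tau$, so $|\ip{k\phi(x_n)}{z_n}|\le c$. In the limit,
\[|\ip{k\phi(x)}{z}|\le|\ip{\phi(x)}{z}|\qquad(k\in K').\]
Differentiate along the one-parameter groups generated by the elements of Lemma~\ref{span}; each of these groups acts locally finitely. We find that $\eta$ is purely imaginary on $\lie k^\sigma$. It is purely imaginary on the $(-1)$-eigenspace of $\sigma$ as well, because $\eta(\sigma\zeta)=\overline{\eta(\zeta)}$. Hence $\eta$ is purely imaginary on $\lie k$, which means that $\eta(\zeta^*)=\overline{\eta(\zeta)}$.

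A functional with this last property is determined by its restriction to $\lie b$, or to $\lie b^-$. So \eqref{crit} gives, on all of $\lie g$,
\[\eta=(\xi,\ \cdot\ )=\lim\,(\Phi(z_n),\ \cdot\ ).\]
Since $[z_n]\in K[v_\mu]$, we have $\Phi(z_n)=k_n\mu$ for some $k_n\in K$. This proves the limit formula. Together with \eqref{cas}, it gives $\xi\preceq\mu$.

Finally, $z_n\otimes z_n$ lies in the Cartan component. Pairing it with $\Omega(\phi(x_n)\otimes\phi(x_n))$ gives
\[\sum_a\eta_n(u_a)\,\eta_n(u^a)=(\mu,\mu).\]
Root vectors of large positive height kill all the $\phi(x_n)$. So the sum runs over a finite set independent of $n$, and in the limit $(\xi,\xi)=(\mu,\mu)$.
\end{proof}

\begin{corollary}\label{incl}
We have $\hw(X)\subset\Delta(X)$. If $Y$ is a real part of $X$, then $\hw(X)\cap\lie q\subset\Delta(Y)$.
\end{corollary}

\begin{proof}
Let $\phi$ be a covariant of degree $N$ and weight $N\mu$ which is nonzero on $\hat X$. If $\mu\in\lie q$, then $\phi$ is a complex combination of two covariants commuting with $\tau$. So in the real case we may assume that $\phi\tau=\tau\phi$.

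Proposition~\ref{max} gives a point $x$ of $X$, or of $Y$. By Corollary~\ref{recog}(a) it satisfies $\spec\Phi(x)=\mu$. Moreover the elements $\xi_n=k_n^{-1}\Phi(x)$ satisfy
\[(\xi_n,\xi_n)=(\mu,\mu),\qquad(\xi_n,\mu)\to(\mu,\mu).\]
The Levi subalgebra of $J=J(\mu)$ is finite-dimensional, and its compact group fixes $\mu$. After conjugating by this group, we may assume that $((\xi_n)_0,\alpha_j)\ge0$ for $j\in J$.

Put $\beta_n=\mu-(\xi_n)_0\ge0$. Write $\beta_n=\beta_n'+\beta_n''$, with $\beta_n'$ supported on $J$ and $\beta_n''$ supported off $J$. From $(\beta_n,\mu)\to0$ we get $\beta_n''\to0$. Also $(\beta_n',\beta_n)\le0$, so $(\beta_n',\beta_n')\le-(\beta_n',\beta_n'')$. By positive definiteness, $\beta_n'\to0$. Now \eqref{conv} shows that $\xi_n\to\mu$.
\end{proof}

\section{A multiplicity formula}\label{sec4}

To show that $\overline{\hw(X)}$ is a polytope, we replace the coordinate ring of $X$ by a module whose multiplicities can be computed exactly.

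Let $M$ be the span of $\hat X$. Choose a $B$-equivariant projective resolution $\pi\colon\tilde X\to X$, and put $\mathcal L=\pi^*\mathcal O(1)$. Fix $\kappa\in\Lambda_+$. For $N\ge1$, define finite-dimensional $B$-modules
\[H_N=H^0(\tilde X,\omega_{\tilde X}\otimes\mathcal L^N)\otimes\cc_{-\kappa},\qquad E_N=H_N^*.\]
The sum $H=\bigoplus_NH_N$ is a finitely generated torsion-free module of rank one over $\cc[\hat X]$.

For a finite-dimensional $B$-module $E$, let $\mathcal E^*$ be the homogeneous bundle on $P_i/B\cong\pp^1$ with fiber $E^*$. Following Joseph \cite{jos}, put
\[D_iE=H^0(P_i/B,\mathcal E^*)^*.\]
This is a $P_i$-module, with a natural $B$-map $E\to D_iE$. We call $E$ \textbf{acyclic} if $H^1(P_i/B,\mathcal F^*)=0$ for every $i$ and every module $F=D_{i_1}\cdots D_{i_r}E$ with $r\ge0$.

The next two proofs adapt the method by which Kumar \cite{kum87} and Mathieu \cite{mat} obtained the Borel--Weil--Bott theorem for Kac--Moody groups. The first does not use ellipticity.

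\begin{lemma}\label{acyc}
The modules $E_N$ are acyclic.
\end{lemma}

\begin{proof}
For $\mathbf i=(i_1,\dots,i_r)$, consider the smooth projective varieties
\[\mathcal X_{\mathbf i}=P_{i_1}\times^B\cdots\times^BP_{i_r}\times^B\tilde X\ \xrightarrow{\ p\ }\ Z=P_{i_1}\times^B\cdots\times^BP_{i_r}/B.\]
The Bott--Samelson variety $Z$ has a simple normal crossing boundary $\partial Z=Z_1+\dots+Z_r$. For $\theta\in\Lambda_+$, let $L_\theta$ be the nef class on $Z$ pulled back from $\pp(L(\theta))$; it is induced by $\cc_{-\theta}$. By \cite[Proposition 8.1.2]{kumar}, the canonical class is
\[K_Z=-\partial Z-L_\rho.\]
Forgetting the last factor makes $Z$ a $\pp^1$-bundle with section $Z_r$. By induction, some divisor $A=\sum a_jZ_j$ with all $a_j>0$ is therefore ample.

The bundle $\mathcal L$ induces a nef class $L$ on $\mathcal X_{\mathbf i}$, since it is pulled back under the multiplication map to $\pp(V)$. The bundle $\omega_{\tilde X}\otimes\mathcal L^N\otimes\cc_{-\kappa}$ induces a line bundle $\mathcal D$. For small rational $\varepsilon>0$, we write its class as
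\[K_{\mathcal X_{\mathbf i}}+p^*(\partial Z-\varepsilon A)+\bigl[NL+p^*(L_{\rho+\kappa}+\varepsilon A)\bigr].\]
The middle term has simple normal crossing support and coefficients in $(0,1)$. The bracket is a sum of nef classes, and it is big because $L^{\dim X}\cdot(p^*A)^r>0$. These are the hypotheses of the Kawamata--Viehweg vanishing theorem \cite[Theorem 9.1.18]{laz}. It gives $H^q(\mathcal X_{\mathbf i},\mathcal D)=0$ for all $q>0$ and all $\mathbf i$.

Now let $\mathbf i=(i,\mathbf i')$, so that $\mathcal X_{\mathbf i}=P_i\times^B\mathcal X_{\mathbf i'}$. Put $F=H^0(\mathcal X_{\mathbf i'},\mathcal D)^*$. The Leray spectral sequence gives
\[H^q(\mathcal X_{\mathbf i},\mathcal D)=H^q(P_i/B,\mathcal F^*).\]
The case $q=0$ shows inductively that $H^0(\mathcal X_{\mathbf i},\mathcal D)^*=D_{i_1}\cdots D_{i_r}E_N$. The case $q=1$ is then the required vanishing.
\end{proof}

Write $w\cdot\mu=w(\mu+\rho)-\rho$.

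\begin{proposition}\label{euler}
If $E$ is acyclic and $\mu\in\Lambda_+$, then
\[\dim\Hom_B(E,L(\mu))=\sum_{w\in W}(-1)^{\ell(w)}\dim E_{w\cdot\mu}.\]
\end{proposition}

\begin{proof}
Let $L(\mu)^\vee$ be the restricted dual. For a locally finite $B$-module $F$, put
\[T_q(F)=H_q(\lie n,F\otimes L(\mu)^\vee)_0,\]
the zero weight space of Lie algebra homology. Then $T_0(F)^*=\Hom_B(F,L(\mu))$. The standard complex computing $T_\bullet(E)$ is finite-dimensional. By the Weyl--Kac character formula, its Euler characteristic is the right side of the proposition. So it suffices to prove that $T_q(E)=0$ for $q>0$.

\emph{Step 1. If $F$ is finite-dimensional and $H^1(P_i/B,\mathcal F^*)=0$, then $F\to D_iF$ induces isomorphisms on all $T_q$.} Write $\lie n=\cc e_i\ltimes\lie u_i$. The standard complex is the total complex of a double complex. Its $b$-th row computes
\[H_\bullet\bigl(\cc e_i,\ F\otimes\textstyle\bigwedge^b\lie u_i\otimes L(\mu)^\vee\bigr)_0.\]
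The module $\bigwedge^b\lie u_i\otimes L(\mu)^\vee$ is a direct sum of finite-dimensional modules $U$ over the Levi subgroup $L_i$ of $P_i$. For each of them, the dual of $H_a(\cc e_i,F\otimes U)_0$ is
\[H^a(B\cap L_i,F^*\otimes U^*)=\bigl(H^a(P_i/B,\mathcal F^*)\otimes U^*\bigr)^{L_i}\]
by \cite[I.4.5, I.4.8, I.5.12]{jan}. Replacing $F$ by $D_iF$ changes neither the group with $a=0$ nor the vanishing of the group with $a=1$. Thus the map is a quasi-isomorphism on each row, and hence on the total complex.

\emph{Step 2. The limit.} Choose a sequence $i_1,i_2,\dots$ in which every index occurs infinitely often, and put
\[E_\infty=\varinjlim D_{i_r}\cdots D_{i_1}E.\]
Homology commutes with direct limits, so $T_q(E)=T_q(E_\infty)$. Every $B$-map between $P_i$-modules is a $P_i$-map. Hence $E_\infty$ is a locally finite $P_i$-module for every $i$, and the operators $e_i,f_i$ and $\lie h$ satisfy the Chevalley relations.

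For $j\ne i$, the operator $(\ad f_i)^{1-\alpha_j(\alpha_i^\vee)}f_j$ commutes with $e_i$ and has negative $\alpha_i^\vee$-weight. Its components between finite-dimensional $\lie{sl}_2$-summands must therefore vanish. By the Gabber--Kac theorem \cite[Theorem 9.11]{kac}, $E_\infty$ is a $\lie g$-module. It is integrable and locally finite under $\lie b$, so it is a direct sum of modules $L(\nu)$.

\emph{Step 3. We have $T_q(L(\nu))=0$ for $q>0$.} Lemma~\ref{acyc}, applied to the point $[v_\nu]\in\pp(L(\nu))$ with $N=1$ and $\kappa=0$, shows that $\cc_\nu$ is acyclic. By the theorem of Garland and Lepowsky \cite{gl}, the weights of $H_q(\lie n,L(\mu)^\vee)$ are the $-w\cdot\mu$ with $\ell(w)=q$. Since $\nu$ is dominant, $T_q(\cc_\nu)$ is nonzero exactly when $q=0$ and $\mu=\nu$. By Step 2, the same holds for $(\cc_\nu)_\infty$. Taking $\mu=\nu$ shows that $L(\nu)$ is a direct summand of $(\cc_\nu)_\infty$. The claim follows for every $\mu$.

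Steps 2 and 3 together give $T_q(E)=0$ for $q>0$.
\end{proof}

For $\mu\in\Lambda_+$, put
\begin{equation}\label{mult}
m(N,\mu)=\dim\,(H_N\otimes L(\mu))^B=\sum_{w\in W}(-1)^{\ell(w)}\dim\,(E_N)_{w\cdot\mu}.
\end{equation}
Let $\mathcal A$ be the set of all limits of sequences $\mu_j/N_j$ with $N_j\to\infty$ and $m(N_j,\mu_j)\ne0$. It is a closed set.

\begin{proposition}\label{poly}
The set $\mathcal A$ is a finite union of rational polytopes, taken from a finite collection that depends only on $M$.
\end{proposition}

\begin{proof}
The weights of $L(\lambda)$ lie in the convex hull of $W\lambda$, and elliptic weights lie in the interior of the Tits cone \cite[Propositions 11.3 and 3.12]{kac}. So the convex hull $\Pi$ of the weights of $M$ has a compact neighborhood inside the open Tits cone. The chambers are locally finite there. Hence this neighborhood meets $w\lie a_+$ only for $w$ in a finite set $W_0$.

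The module $H$ is finitely generated over the symmetric algebra of $M^*$. So the weights of $E_N$ lie within a bounded distance of $N\Pi$. It follows that for $N$ at least some $N_1$, only the elements of $W_0$ contribute to \eqref{mult}. It also follows that $\mathcal A$ is bounded, since $m(N,\mu)\ne0$ forces $\mu$ to be a weight of $E_N$.

By a graded free resolution of $H$, the function $(N,\vartheta)\mapsto\dim(E_N)_\vartheta$ is a finite integer combination of translates of
\[p(N,\vartheta)=\dim\,(S^NM)_\vartheta.\]
This is a vector partition function. Thus there are finitely many rational linear forms such that $p$ is a quasi-polynomial on each cell obtained by prescribing their signs \cite{stu,bv}.

Consequently, the set of $(N,\mu)$ with $N\ge N_1$ and $\mu\in\Lambda_+$ is a finite union of pieces
\[\Sigma=Q\cap\bigl(b+d(\zz\times\Lambda)\bigr),\]
on each of which $m$ is a polynomial. Here $d$ is a positive integer and $Q$ is a rational polyhedron. The linear parts of the inequalities defining $Q$ belong to a finite set depending only on $M$. The same is then true of the recession cone $C$ of $Q$.

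Suppose that $m(z)\ne0$ at some $z\in\Sigma$, and let $g\in C\cap d(\zz\times\Lambda)$. Then $z+kg\in\Sigma$ for all integers $k\ge0$. The function $m(z+kg)$ is a polynomial in $k$ which is nonzero at $k=0$, so it is nonzero for all large $k$. Hence $\mathcal A$ contains the rational points of $\{\mu\mid(1,\mu)\in C\}$, and therefore this whole set. Conversely, any limit of points $\mu_j/N_j$ with $(N_j,\mu_j)\in\Sigma$ and $N_j\to\infty$ lies in this set. So $\mathcal A$ is the union of these sets, over the pieces on which $m$ does not vanish identically.
\end{proof}

We can choose $\kappa$ so that $m$ is not identically zero. Indeed, for large $N$ the space $H^0(\tilde X,\omega_{\tilde X}\otimes\mathcal L^N)$ is nonzero, so it contains a $B$-eigenvector $s$, of weight $-\theta$ say. If $\kappa+\theta$ is dominant, then $s\otimes1\otimes v_{\kappa+\theta}$ is $B$-invariant.

\section{Proof of the main theorem}\label{sec5}

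\begin{proof}[Proof of Theorem~\ref{main}(a)]
Spectra exist by Theorem~\ref{lln}. If $x\in\hat X$ is a unit vector, every value of $\nu_N/N$ lies in $\hw(X)$. So that theorem also gives $\spec\Phi(x)\in\overline{\hw(X)}$. The set $\Delta(X)$ is closed, so Corollaries \ref{incl} and~\ref{recog}(c) complete the chain
\[\overline{\hw(X)}\subset\Delta(X)\subset\{\spec\Phi(x)\mid x\in X\}\subset\overline{\hw(X)}.\qedhere\]
\end{proof}

\begin{theorem}\label{formula}
Choose $\kappa$ so that the function \eqref{mult} is not identically zero. Then $\Delta(X)=\mathcal A$. That is, $\Delta(X)$ is the set of limits of points $\mu/N$, with $\mu\in\Lambda_+$ and $N\to\infty$, at which
\[\sum_{w\in W}(-1)^{\ell(w)}\dim\,(E_N)_{w\cdot\mu}\ne0.\]
\end{theorem}

\begin{proof}
Take a nonzero $\psi\in(H_{N'}\otimes L(\mu'))^B$, and a covariant $\phi$ of degree $N$ and weight $\mu$ which is nonzero on $\hat X$. The Cartan product $\phi^k\psi$ lies in $(H_{N'+kN}\otimes L(\mu'+k\mu))^B$. It is nonzero, because leading coefficients multiply and $H$ is torsion-free. Hence $\mu/N\in\mathcal A$. By Theorem~\ref{main}(a), $\Delta(X)\subset\mathcal A$.

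For the converse, note that $\Hom_{\cc[\hat X]}(H,\cc[\hat X])$ is nonzero and has finite-dimensional graded pieces. So it contains a homogeneous $B$-eigenvector $\iota$, of degree $a$ say. The map $\iota$ is injective, since $H$ is torsion-free of rank one. It turns each nonzero element of $(H_N\otimes L(\mu))^B$ into a map as in Proposition~\ref{max}. This map has degree $N+a$, and its character $\chi$ does not depend on $N$ or $\mu$.

Suppose now that $m(N_j,\mu_j)\ne0$, $N_j\to\infty$ and $\mu_j/N_j\to\mu$. Proposition~\ref{max} gives points $x_j\in X$ such that
\[\xi_j=\Phi(x_j)-\frac{\chi}{N_j+a}\quad\text{satisfies}\quad\xi_j\preceq\frac{\mu_j}{N_j+a},\qquad(\xi_j,\xi_j)=\frac{(\mu_j,\mu_j)}{(N_j+a)^2}.\]
We may assume $x_j\to x$. Then $\Phi(x)\preceq\mu$ and $(\Phi(x),\Phi(x))=(\mu,\mu)$. By Corollary~\ref{recog}(a), $\mu=\spec\Phi(x)\in\Delta(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
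By part (a), $\Delta(X)$ is convex. By Theorem~\ref{formula} and Proposition~\ref{poly}, it is a finite union of rational polytopes. This proves (b).

For (c), we have $\Phi(\tau x)=\sigma\Phi(x)$ and $\spec\sigma\xi=\sigma\spec\xi$. With Corollary~\ref{recog}(c), this gives
\[\Delta(Y)\subset\{\spec\Phi(y)\mid y\in Y\}\subset\Delta(X)\cap\lie q.\]
The set $\hw(X)$ is $\sigma$-invariant and convex over $\qq$, so the map $\mu\mapsto\frac12(\mu+\sigma\mu)$ takes it into $\hw(X)\cap\lie q$. Therefore $\hw(X)\cap\lie q$ is dense in $\Delta(X)\cap\lie q$. Since $\Delta(Y)$ is closed, Corollary~\ref{incl} gives $\Delta(X)\cap\lie q\subset\Delta(Y)$. Finally, $\lie q$ is a rational subspace, so this intersection is a rational polytope.
\end{proof}

\section{Closures of Borel orbits}\label{sec6}

For any $x\in\pp(V)$, the set $\overline{Bx}$ is a $B$-invariant subvariety. So Theorem~\ref{main} attaches a rational convex polytope to every point. The following statements correspond to corollaries in \cite{guill} and \cite{gold}.

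\begin{corollary}\label{finite}
Let $M\subset V$ be a finite-dimensional $B$-submodule. Only finitely many polytopes arise from the $B$-invariant subvarieties of $\pp(M)$ and their real parts.
\end{corollary}

\begin{proof}
The proof of Proposition~\ref{poly} applies with this $M$ to every such subvariety. Combine it with Theorems~\ref{formula} and~\ref{main}(c).
\end{proof}

\begin{corollary}
For every $x$ in a nonempty Zariski open subset of $X$, we have $\Delta(\overline{Bx})=\Delta(X)$. If $Y$ is a real part of $X$ and $y\in Y$ lies in this subset, then
\[\Delta(\overline{B'y})=\Delta(Y),\]
where $B'$ is the group generated by $\exp\lie b^\sigma$.
\end{corollary}

\begin{proof}
The polytopes $\Delta(\overline{Bx})$ which are properly contained in $\Delta(X)$ are finite in number. For each of them, choose a point of $\hw(X)$ outside it, and a covariant realizing that point. Where none of these covariants vanishes, $\Delta(\overline{Bx})=\Delta(X)$.

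Since $\lie b^\sigma$ spans $\lie b$, the set $\overline{B'y}$ is a real part of $\overline{By}$. The second assertion now follows from Theorem~\ref{main}(c).
\end{proof}

\section{Examples}\label{sec7}

The classical instance of non-abelian convexity is Horn's problem on the eigenvalues of a sum of Hermitian matrices. Its link with tensor products goes back to Heckman \cite{heck}. Here is the Kac--Moody version. Let $K_\rr\subset K$ be the group generated by the subgroups $\mathbf{SO}(2)\subset\mathbf{SU}(2)$ of the simple roots.

\begin{corollary}
Let $\lambda_1,\dots,\lambda_s\in\Lambda_+$ have elliptic sum. Then every element
\[k_1\lambda_1+\dots+k_s\lambda_s\qquad(k_j\in K)\]
has a spectrum. The set of these spectra is an increasing union of rational convex polytopes, and it contains
\[\bigl\{\mu/N\bigm|L(\mu)\subset L(N\lambda_1)\otimes\dots\otimes L(N\lambda_s)\bigr\}\]
as a dense subset. The same spectra are obtained if all the $k_j$ are taken in $K_\rr$.
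\end{corollary}

\begin{proof}
The module $V=\bigotimes_jL(\lambda_j)$ satisfies our standing hypothesis, by Lemma~\ref{ell}(a). For $w\in W$, let
\[X_w=\prod_j\overline{Bw[v_{\lambda_j}]}\subset\pp(V).\]
The Bruhat order is directed. So a chain of these varieties exhausts $\prod_jK[v_{\lambda_j}]$, on which the moment map is $\sum k_j\lambda_j$. The $N$-th tensor powers of the points of their cones span $\bigotimes_jL(N\lambda_j)$. Hence the displayed set is $\bigcup_w\hw(X_w)$. Now apply Theorem~\ref{main}(a) and (b).

For the last assertion, take $\sigma$ fixing all $e_i,f_i$ and $\Lambda$, so that $\lie q=\lie a$. The open cell of $X_w$ has real points, so $X_w$ has a real part. The real points of $K[v_\lambda]$ form the orbit $K_\rr[v_\lambda]$, by the Bruhat decomposition and the Iwasawa decomposition of $\mathbf{SL}(2,\rr)$. So the assertion follows from Theorem~\ref{main}(c).
\end{proof}

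For untwisted affine $\lie g$ and two weights of positive level, the inequalities of \cite{res} therefore describe the closure of this set of spectra.

We end by computing one polytope from Theorem~\ref{formula}. Let $\lie g=\widehat{\lie{sl}}_2$, with simple roots $\alpha_1=\alpha$ and $\alpha_0=\delta-\alpha$. Let $V=L(\varpi)$ be the basic representation. Its subspace of degree at most one is a $B$-module
\[M=\cc v_\varpi\oplus\lie{sl}_2,\]
with weights $\varpi$, $\varpi-\delta$ and $\varpi-\delta\pm\alpha$. Take $X=\pp(M)\cong\cc\pp^3$.

The weight $4\varpi-3\delta$ of $\det M$ is dominant. So we may take $\kappa=0$, and then
\[E_N=S^{N-4}M\otimes\det M.\]
The module $S^n(\lie{sl}_2)$ contains the irreducible module of highest weight $a\alpha$ once when $0\le a\le n$ and $n-a$ is even, and not otherwise. Let $c(a,d)$ be the number of $\lie{sl}_2$-components of $E_N$ with highest weight $N\varpi+a\alpha-d\delta$, for $a\ge0$. Then $c(a,d)=1$ when
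\[a+3\le d\le N-1\quad\text{and}\quad d-a\ \text{is odd},\]
and $c(a,d)=0$ otherwise.

Let $\mu=N\varpi+a\alpha-d\delta$ be dominant, with integers $a$ and $d\ge0$; other $\mu$ have $m(N,\mu)=0$. In \eqref{mult}, pair each $w$ with $s_1w$. Only the pairs of $w=1$ and $w=s_0$ contribute, and we get
\[m(N,\mu)=c(a,d)-c(a+k,d+k),\qquad k=N-2a+1.\]
This is nonzero exactly when $c(a,d)=1$ and $d\ge2a-1$. Therefore
\[\Delta(X)=\{\varpi+a\alpha-d\delta\mid0\le2a\le d\le1\}.\]
It is the triangle with vertices $\varpi$, $\varpi-\delta$ and $\varpi+\frac12\alpha-\delta$. The last vertex is not a weight. By Theorem~\ref{main}(c), the real part $\rr\pp^3$ has the same polytope.

\end{document}
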